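# An $n^{1/3}$ Tensor Norm Gap for Spaces with Enough Symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that if $X$ and $Y$ are $n$-dimensional real normed spaces with enough symmetries, then some tensor in $X\otimes Y$ has projective norm at least $n^{1/3}/(\log n)^{O(1)}$ times its injective norm. Equivalently, the weak Banach–Mazur distance between any two such spaces is at most $n^{2/3}(\log n)^{O(1)}$. The work of Aubrun, Lami, Palazuelos, Szarek and Winter gives the exponents $1/6$ and $5/6$. The main new ingredient is an inequality showing that sums of independent isotropic vectors cannot be too short in a space and in its dual at the same time.

## 1 Introduction

For finite-dimensional real normed spaces $X$ and $Y$, let
$$\rho(X,Y)=\max_{0\ne z\in X\otimes Y}\frac{\|z\|_{X\otimes_\pi Y}}{\|z\|_{X\otimes_\varepsilon Y}}$$
be the largest ratio between the projective and injective norms. Aubrun, Lami, Palazuelos, Szarek and Winter [1] asked how small this ratio can be in a given dimension. In their setting it measures the advantage of global over local strategies in XOR games.

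A closely related quantity is the weak distance of Tomczak-Jaegermann [10]. Let $q(X,Y)$ be the infimum of $\mathbb E\,\|S\|\|T\|$ over random operators $T:X\to Y$ and $S:Y\to X$ with $\mathbb E\,ST=\mathrm{id}_X$. For spaces of equal dimension, put
$$\mathrm{wd}(X,Y)=\max\{q(X,Y),\,q(Y,X)\}.$$
The ordinary Banach–Mazur distance between $n$-dimensional spaces can be of order $n$ [5], while the weak distance is always $o(n)$ [7].

We study both quantities for spaces with *enough symmetries* [4], meaning that only the scalars commute with all isometries. Examples are spaces with a 1-symmetric basis, iterated sums $\ell_p(\ell_q(\cdots))$, real matrices with an orthogonally invariant norm, and injective or projective tensor products of such spaces. Below, $c$ and $C$ are positive absolute constants.

**THEOREM 1.1.** *Let $X$ and $Y$ have enough symmetries, with $\dim X=n\le m=\dim Y$. Then*
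$$\rho(X,Y)\ \ge\ \frac{c\,n^{1/3}}{(\log 2m)^{C}}.$$

**THEOREM 1.2.** *Under the same hypotheses, $q(X,Y)\le C n^{2/3}(\log 2m)^C$. In particular, if $m=n$, then*
$$\mathrm{wd}(X,Y)\le Cn^{2/3}(\log 2n)^C.$$

These theorems fall short of a complete answer in two respects. We do not show that the exponents are optimal, and we need the symmetry hypothesis for both spaces.

**1.1 Relation to previous work.** The pair $\ell_1^n,\ell_2^n$ has ratio $\sqrt n$. Rudelson [7] conjectured that the weak distance is always at most of order $\sqrt n$, and [1] asks the corresponding question for $\rho$. Rudelson proved the bound $Cn^{13/14}(\log n)^{15/7}$.

Building on his method and on that of Szarek and Tomczak-Jaegermann [8], the authors of [1] proved a trichotomy theorem involving $\ell_1^k$, $\ell_2^k$ and $\ell_\infty^k$. Up to logarithms, they obtained $\rho(X,Y)\ge n^{1/6}$ for $m=n$, $\rho(X,Y)\ge n^{1/8}$ for all $m\ge n$, and $\rho(X,X)\ge\sqrt n$. Figure 1 compares the bounds for $m=n$.

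| Paper | Spaces | Lower bound on $\rho$ | Upper bound on $\mathrm{wd}$ |
|---|---|---|---|
| This work | enough symmetries | $n^{1/3}$ | $n^{2/3}$ |
| [1] | all | $n^{1/6}$ | $n^{5/6}$, given enough symmetries |
| [7] | all | $n^{1/14}$ | $n^{13/14}$ |

*Figure 1: Bounds for two $n$-dimensional spaces, with logarithmic factors omitted.*

The recent preprint [13] gives further estimates of the weak distance, using random coordinate projections. We have seen only an excerpt of it, so it is not in the table.

As in [1, 7, 8], we use Gaussian operators when the spaces are close to Euclidean, and sampled contact points otherwise. The earlier arguments use the sample to factor through a classical space. We map one sample directly to the other, and we allow the functionals dual to the sample to depend on the norm.

**1.2 Our Techniques.** By trace duality, we need operators $T:X\to Y$ and $S:Y\to X$ for which $\operatorname{tr}(ST)$ is large compared with $\|S\|\|T\|$. Take $k\approx n^{2/3}$ random contact points $x_i\in X$ and $y_i\in Y$, with functionals satisfying $\varphi_i(x_i)=\psi_i(y_i)=1$. Set
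$$T=\sum_{i\le k}\varphi_i\otimes y_i,\qquad S=\sum_{i\le k}\psi_i\otimes x_i .$$
The expected trace of $ST$ is $k$. A Chevet-type inequality (Section 4) bounds the two norms in terms of the lengths of sums of these vectors.

The usual choice of $\psi_i$ is the tangent functional at $y_i$. It can fail only when sums of the $y_i$ and sums of their tangent functionals are both long. In that case a $K$-convexity argument gives new functionals whose sums are short, but it gives no useful control of their variance.

That control comes from the following inequality, proved in Section 3. Let $\ell_k$ denote the $L_2$ norm of a sum of $k$ independent copies. If $\xi\in Y$ and $\psi\in Y^*$ are uniform on orbits of the isometry group, and $j\le k\le m$, then up to logarithms
$$\tag{1.1} j\sqrt k\,|\xi|\,|\psi|\ \le\ \sqrt m\;\ell_k(\xi;Y)\,\ell_j(\psi;Y^*).$$
For $j=k=1$ this is John's bound on the Euclidean distance. For larger $j$ and $k$, it turns the failure of the tangent functionals into a variance bound for their replacements. Section 5 combines the two choices.

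## 2 Preliminaries and Notation

We write $A\lesssim B$ for $A\le C(\log 2m)^C B$, where $m$ is the largest dimension under discussion. We use the following standard tools from [6, Chapters 3, 4 and 6]: symmetrization, the contraction principles, Sudakov's inequality, Chevet's inequality, and the equivalence of Gaussian moments.

Define
$$\tau(X,Y)=\max\frac{\operatorname{tr}(ST)}{\|S\|\,\|T\|}$$
over nonzero $T:X\to Y$ and $S:Y\to X$. Exchanging the operators, or taking adjoints, gives $\tau(X,Y)=\tau(Y,X)=\tau(X^*,Y^*)$. Since $X\otimes_\varepsilon Y=L(X^*,Y)$ and $(X\otimes_\pi Y)^*=L(Y,X^*)$, we have
$$\tag{2.1}\rho(X,Y)=\tau(X^*,Y).$$
For random operators, the Cauchy–Schwarz inequality gives
$$\tag{2.2}\mathbb E\operatorname{tr}(ST)\le\tau(X,Y)\,(\mathbb E\|S\|^2)^{1/2}(\mathbb E\|T\|^2)^{1/2}.$$

For the rest of this section and the next, $X$ has dimension $d$ and enough symmetries. Let $G$ be its isometry group. Fix a $G$-invariant inner product, with norm $|\cdot|$, and use it to identify both $X$ and $X^*$ with $\mathbb R^d$. Then $G$ is also the isometry group of $X^*$, so $X^*$ has enough symmetries too.

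For $z\in X$, let $J(z)$ be the element of least Euclidean norm in the nonempty compact convex set
$$\{f:\ \|f\|_{X^*}=\|z\|_X,\ \langle f,z\rangle=\|z\|_X^2\}.$$
The map $J$ is Borel and satisfies $J(Uz)=UJ(z)$ for $U\in G$.

Put $M(X)=(\mathbb E\|g\|_X^2/d)^{1/2}$, where $g$ is a standard Gaussian vector. The next lemma is the estimate of Figiel–Tomczak-Jaegermann and Pisier [3, 9] in our setting.

**LEMMA 2.1.** $M(X)M(X^*)\le C\log 2d$.

*Proof.* The matrix $\mathbb E\,J(g)g^T$ commutes with $G$ and has trace $dM(X)^2$. Hence the orthogonal projection of $J(g)$ onto the linear functions of $g$ is $M(X)^2g$. By Pisier's theorem [9, Chapter 2], this projection has norm at most $C\log 2d$ on $L_2(X^*)$. Therefore
$$M(X)^2\sqrt d\,M(X^*)\le C\log(2d)\,\sqrt d\,M(X).\qquad\square$$

We rescale the norm so that $M(X)=M(X^*)\lesssim1$. This does not affect $\tau$. Define
$$R(X)=\max\{|z|:\|z\|_X\le1\},\qquad s(X)=\sqrt d/R(X).$$

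**DEFINITION 2.1.** For a bounded symmetric random vector $\xi$ with independent copies $\xi_i$, put
$$\ell_j(\xi;X)=\Big(\mathbb E\Big\|\sum_{i\le j}\xi_i\Big\|_X^2\Big)^{1/2},\qquad \beta_k(\xi;X)=\max_{1\le j\le k}\frac{\ell_j(\xi;X)}{\sqrt j}.$$
For a random vector $\varphi$ in $X^*$, put
$$\sigma(\varphi)=\sup_{\|z\|_X\le1}\big(\mathbb E\langle\varphi,z\rangle^2\big)^{1/2}.$$

The sequence $\ell_j$ is nondecreasing and subadditive. If the $\gamma_i$ are independent standard Gaussians, Jensen's inequality and the contraction principle give
$$\tag{2.3}\sqrt{2/\pi}\;\ell_j(\xi;X)\le\Big(\mathbb E\Big\|\sum_{i\le j}\gamma_i\xi_i\Big\|_X^2\Big)^{1/2}\le C\sqrt{\log 2j}\;\ell_j(\xi;X).$$

An *orbit vector* is a random vector $\xi=U\xi_0$, where $\xi_0\ne0$ is fixed and $U$ is Haar distributed on $G$. It is symmetric because $-I\in G$, and its norms are constant. Its covariance commutes with $G$. Hence, for orbit vectors $\xi$ and $\varphi$,
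$$\tag{2.4}\mathbb E\,\xi\xi^T=\frac{|\xi|^2}{d}I,\qquad \sigma(\varphi)=\frac{R(X)|\varphi|}{\sqrt d}.$$

**DEFINITION 2.2.** A *contact pair* of $X$ is a pair $(x,x^*)$ in which $x$ is an orbit vector with $\|x\|_X=1$ and $|x|=R(X)$, and $x^*=x/R(X)^2$.

**LEMMA 2.2.** *A contact pair satisfies $\langle x^*,x\rangle=1$ and $\sigma(x^*)=d^{-1/2}$. For $1\le k\le d$,*
$$1\le\ell_k(x^*;X^*)\lesssim s(X).$$

*Proof.* The first two statements follow from the definition and (2.4). Also $\ell_k(x^*;X^*)\ge\|x^*\|_{X^*}\ge\langle x^*,x\rangle=1$.

Given the copies $x_i^*$, the vector $\sum_{i\le k}\gamma_ix_i^*$ is Gaussian with covariance $B=\sum_{i\le k}x_i^*x_i^{*T}$. Its conditional second moment in $X^*$ is therefore at most $\|B\|_{op}\,dM(X^*)^2$. The matrix Chernoff inequality [12, Theorem 5.1.1] gives
$$\mathbb E\|B\|_{op}\le C(k/d+\log 2d)\,R(X)^{-2}.$$
The upper bound now follows from (2.3). $\square$

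## 3 Bounds on sums of orbit vectors

We first show that a vector with long sums has a dual vector with short sums. The proof adapts the polynomial argument for Pisier's $K$-convexity estimate [9, Chapter 2] to a general product space.

**LEMMA 3.1.** *Let $\xi=U\xi_0$ be an orbit vector and let $j\ge1$. There is an orbit vector $\psi=U\psi_0$, with the same $U$, such that*
$$\langle\psi,\xi\rangle=1,\qquad \ell_j(\psi;X^*)\lesssim\frac{j}{\ell_j(\xi;X)}.$$

*Proof.* Write $\ell=\ell_j(\xi;X)$, and put
$$\Phi=J(\xi_1+\dots+\xi_j),\qquad h(z)=\mathbb E\,J(z+\xi_2+\dots+\xi_j).$$
Then $\|\Phi\|_{L_2(X^*)}=\ell$. Also $\mathbb E\Phi=0$, and $h$ is $G$-equivariant. Thus the Hoeffding decomposition $\Phi=\sum_{r\ge1}\Phi_r$ has first term $\Phi_1=\sum_{i\le j}h(\xi_i)$.

For $t\in[0,1]$, keep each $\xi_i$ with probability $t$, resample it otherwise, and take the conditional expectation of $\Phi$. The result is $\sum_rt^r\Phi_r$. By Jensen's inequality, its norm in $L_2(X^*)$ is at most $\ell$.

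The $\Phi_r$ are orthogonal with respect to every Euclidean norm on $X^*$, and by John's theorem some Euclidean norm is $\sqrt d$-equivalent to the given one. With $D=\lceil\log_2 2d\rceil$ and $0\le t\le1/2$, this gives
$$\Big\|\sum_{r>D}t^r\Phi_r\Big\|_{L_2(X^*)}\le\sqrt d\,2^{-D}\ell\le\ell .$$
So the polynomial $p(t)=\sum_{r\le D}t^r\Phi_r$ has norm at most $2\ell$ on $[0,1/2]$. Markov's inequality for polynomials, applied after composing with a linear functional, yields
$$\|\Phi_1\|_{L_2(X^*)}=\|p'(0)\|_{L_2(X^*)}\le8D^2\ell .$$

By equivariance, $\langle h(\xi),\xi\rangle$ is constant. Its value is determined by
$$j\langle h(\xi),\xi\rangle=\mathbb E\langle\Phi,\xi_1+\dots+\xi_j\rangle=\ell^2.$$
Hence $\psi=jh(\xi)/\ell^2$ satisfies $\langle\psi,\xi\rangle=1$ and $\ell_j(\psi;X^*)\le8D^2j/\ell$. $\square$

We now prove (1.1).

**THEOREM 3.1.** *For orbit vectors $\xi,\psi$ and integers $1\le j\le k\le d$,*
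$$j\sqrt k\,|\xi|\,|\psi|\lesssim\sqrt d\;\ell_k(\xi;X)\,\ell_j(\psi;X^*).$$

*Proof.* By homogeneity, assume $|\xi|=|\psi|=1$.

Suppose first that the two orbits contain points with $\langle\xi_0,\psi_0\rangle\ge\sqrt{k/d}$. Take independent Haar elements $U_i$. The cross terms below have mean zero, so
$$j\sqrt{k/d}\le\mathbb E\Big\langle\sum_{i\le j}U_i\xi_0,\sum_{i\le j}U_i\psi_0\Big\rangle\le\ell_j(\xi;X)\,\ell_j(\psi;X^*).$$
This proves the claim, since $\ell_j\le\ell_k$.

Otherwise, all inner products between the two orbits have absolute value at most $\sqrt{k/d}$. Take independent vectors $\xi_1,\dots,\xi_k,\psi_1,\dots,\psi_j$, and let $A$ be the $k\times j$ matrix with entries $A_{il}=\langle\xi_i,\psi_l\rangle$. Write $\|A\|_p$ for its Schatten norms. By (2.4), $\mathbb E\|A\|_2^2=kj/d$. Moreover,
$$\mathbb E\,A_{il}A_{i'l}A_{i'l'}A_{il'}\ \begin{cases}=d^{-3}&\text{if } i\ne i'\text{ and }l\ne l',\\ =d^{-2}&\text{if exactly one of } i=i',\ l=l'\text{ holds},\\ \le k\,d^{-2}&\text{if } i=i'\text{ and }l=l'.\end{cases}$$
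Summing over the indices,
$$\mathbb E\|A\|_4^4\le\frac{k^2j^2}{d^3}+\frac{kj^2}{d^2}+\frac{k^2j}{d^2}+\frac{k^2j}{d^2}\le\frac{4k^2j}{d^2}.$$
Hölder's inequality now gives
$$\tag{3.1}\mathbb E\|A\|_1\ge\frac{(\mathbb E\|A\|_2^2)^{3/2}}{(\mathbb E\|A\|_4^4)^{1/2}}\ge\frac{j\sqrt k}{2\sqrt d}.$$

Given the samples, choose a $k\times j$ matrix $O$ with orthonormal columns and $\operatorname{tr}(O^TA)=\|A\|_1$. Let $g\in\mathbb R^k$ be an independent standard Gaussian vector, and put $g'=O^Tg$. Conditionally on the samples, $g'$ is standard Gaussian in $\mathbb R^j$. Thus
$$\mathbb E\|A\|_1=\mathbb E\Big\langle\sum_ig_i\xi_i,\sum_lg'_l\psi_l\Big\rangle\lesssim\ell_k(\xi;X)\,\ell_j(\psi;X^*)$$
by Cauchy–Schwarz and (2.3). Together with (3.1), this completes the proof. $\square$

Taking $j=k=1$ and contact points of $X$ and $X^*$ gives $R(X)R(X^*)\lesssim\sqrt d$, that is,
$$\tag{3.2}s(X)s(X^*)\gtrsim\sqrt d.$$

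**COROLLARY 3.1.** *Let $(x,x^*)$ be a contact pair, let $1\le j\le k\le d$, and put $Q=\ell_k(x^*;X^*)$. Every orbit vector $\psi$ in $X^*$ satisfies*
$$\sigma(\psi)\lesssim\frac{\sqrt k}{jQ}\,\ell_j(\psi;X^*).$$

*Proof.* Apply Lemma 3.1 to $x^*$ in the space $X^*$, with $k$ summands. We obtain an orbit vector $\xi$ with $\langle\xi,x^*\rangle=1$ and $\ell_k(\xi;X)\lesssim k/Q$. The first property implies $|\xi|\ge1/|x^*|=R(X)$. Theorem 3.1 therefore gives
$$j\sqrt k\,R(X)|\psi|\lesssim\sqrt d\,\frac kQ\,\ell_j(\psi;X^*).$$
Now use (2.4). $\square$

## 4 Bounds on random operators

This section does not use symmetries of the spaces. We write $\varphi\otimes y$ for the operator $z\mapsto\langle\varphi,z\rangle y$.

**THEOREM 4.1.** *Let $\varphi\in X^*$ and $y\in Y$ be bounded symmetric random vectors with $\|y\|_Y=1$. Let $T=\sum_{i\le k}\varphi_i\otimes y_i$, where all $2k$ copies are independent. Then*
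$$(\mathbb E\|T\|^2)^{1/2}\le C(\log 2k)^C\Big(\ell_k(\varphi;X^*)+\sqrt k\,\sigma(\varphi)\,\beta_k(y;Y)\Big).$$

Put $L=\lceil\log_2 2k\rceil$ and $\beta=\beta_k(y;Y)$, so that $\beta\ge1$. For $a\in\mathbb R^k$, define
$$F(a)=\Big\|\sum_ia_iy_i\Big\|_Y.$$
Then $F(a)\le\|a\|_1$. For a bounded set $\mathcal A\subset\mathbb R^k$, let $w(\mathcal A)=\mathbb E\sup_{a\in\mathcal A}\langle g,a\rangle$ be its Gaussian width.

**LEMMA 4.1.** *If $\mathcal A$ is a fixed set with $0\in\mathcal A\subset rB_2^k$, then*
$$\Big\|\sup_{\mathcal A}F\Big\|_{L_2}\le CL\,\big(w(\mathcal A)+r\beta\big).$$

*Proof.* First fix $a$, and assume without loss of generality that $|a_1|\ge\dots\ge|a_k|$. Split the indices into the groups $2^u\le i<2^{u+1}$. The contraction principle and Cauchy–Schwarz give
$$\mathbb EF(a)\le\beta\sum_u2^{u/2}|a_{2^u}|\le\sqrt{2L}\,\beta|a|.$$
Changing $y_i$ changes $F(a)$ by at most $2|a_i|$. By the bounded differences inequality and a union bound, every finite set $\mathcal D\subset\delta B_2^k$ satisfies
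$$\tag{4.1}\Big\|\max_{\mathcal D}F\Big\|_{L_2}\le C\delta\big(\sqrt L\,\beta+\sqrt{\log 2|\mathcal D|}\big).$$

Put $\delta_u=2^{-u}r$ and $\mathcal N_0=\{0\}$. For $1\le u\le L$, Sudakov's inequality gives a $\delta_u$-net $\mathcal N_u\subset\mathcal A$ with
$$\delta_u\sqrt{\log|\mathcal N_u|}\le Cw(\mathcal A).$$
Every $a\in\mathcal A$ is a sum of $L$ increments between consecutive nets and a remainder of length at most $\delta_L$. The increment at step $u$ has length at most $3\delta_u$, and it takes at most $|\mathcal N_u||\mathcal N_{u-1}|$ values. By (4.1), step $u$ contributes at most $C(\delta_u\sqrt L\beta+w(\mathcal A))$. The remainder contributes at most $\sqrt k\,\delta_L\le r$. Summing proves the lemma. $\square$

Write $Q=\ell_k(\varphi;X^*)$ and $\sigma=\sigma(\varphi)$, and consider the random set
$$\mathcal A_\varphi=\big\{(\langle\varphi_i,z\rangle)_{i\le k}:\ \|z\|_X\le1\big\}.$$
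The Euclidean radius of this set is too large for a direct use of Lemma 4.1. We first remove a part with small $\ell_1$ norm, by a symmetrization argument of the kind used by Talagrand [11].

**LEMMA 4.2.** *There is a random variable $H\ge0$, depending only on the $\varphi_i$, such that $\|H\|_{L_2}\le CLQ$ and*
$$\mathcal A_\varphi\subset H B_1^k+\sigma\sqrt{8kL}\,B_2^k .$$

*Proof.* We may assume $Q>0$. Testing $\sum_i\varphi_i$ on a fixed unit vector shows that $k\sigma^2\le Q^2$. For $t>0$, put
$$D_t=\sup_{\|z\|_X\le1}\Big|\sum_{i\le k}(|\langle\varphi_i,z\rangle|-t)_+-k\,\mathbb E(|\langle\varphi,z\rangle|-t)_+\Big|.$$
Symmetrization and contraction [6, Lemma 6.3 and Theorem 4.12] give $\|D_t\|_{L_2}\le4Q$. Since $(v-t)_+\le v^2/(4t)$, every $a\in\mathcal A_\varphi$ satisfies
$$\tag{4.2}\sum_i(|a_i|-t)_+\le\frac{k\sigma^2}{4t}+D_t .$$

Set $t_u=2^uQ/k$ for $0\le u\le L$, and note that $t_L\ge Q$. Divide the entries of $a$ by size.

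- The entries with $|a_i|\le2t_0$ have $\ell_1$ norm at most $2Q$.
- The entries with $|a_i|>2t_L$ satisfy $|a_i|\le2(|a_i|-t_L)$. By (4.2), they have $\ell_1$ norm at most $Q/2+2D_{t_L}$.
- For $t=t_u$ with $u<L$, the number of entries with $2t<|a_i|\le4t$ is at most $k\sigma^2/(4t^2)+D_t/t$. If $D_t\ge k\sigma^2/(4t)$, these entries have $\ell_1$ norm at most $8D_t$. Otherwise their squared Euclidean norm is at most $8k\sigma^2$.

The lemma follows with $H=3Q+8\sum_{u=0}^LD_{t_u}$. $\square$

*Proof of Theorem 4.1.* Condition on the $\varphi_i$. Put $r=\sigma\sqrt{8kL}$ and
$$\mathcal A=(\mathcal A_\varphi+HB_1^k)\cap rB_2^k .$$
By Lemma 4.2,
$$\|T\|=\sup_{\mathcal A_\varphi}F\le H+\sup_{\mathcal A}F .$$
The Gaussian width of $\mathcal A$ satisfies
$$w(\mathcal A)\le\mathbb E_\gamma\Big\|\sum_i\gamma_i\varphi_i\Big\|_{X^*}+C\sqrt L\,H.$$
By (2.3) and Lemma 4.2, the right side has $L_2$ norm at most $CL^{3/2}Q$. Apply Lemma 4.1 conditionally, and then take the $L_2$ norm over the $\varphi_i$. $\square$

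## 5 Lower bound for the projective/injective ratio

Let $X$ and $Y$ have enough symmetries, normalized as in Section 2. Let $n$ be the smaller of their dimensions and $m$ the larger. We prove
$$\tag{5.1}\tau(X,Y)\gtrsim n^{1/3}.$$
Since $X^*$ also has enough symmetries, Theorem 1.1 then follows from (2.1).

The first step is the classical use of Gaussian operators [2].

**LEMMA 5.1.** $\tau(X,Y)\gtrsim\min\{s(X)s(Y),\ s(X^*)s(Y^*),\ \sqrt n\}$.

*Proof.* Let $T:X\to Y$ be a standard Gaussian matrix and let $S=T^{T}$. Then $\mathbb E\operatorname{tr}(ST)=nm$. Chevet's inequality and the equivalence of Gaussian moments give
$$(\mathbb E\|T\|^2)^{1/2}\lesssim R(X)\sqrt{\dim Y}+R(Y^*)\sqrt{\dim X}=\sqrt{nm}\Big(\frac1{s(X)}+\frac1{s(Y^*)}\Big).$$
The same bound holds for $S$ with the spaces exchanged. By (2.2),
$$\tau(X,Y)\gtrsim\min\{s(X),s(Y^*)\}\cdot\min\{s(Y),s(X^*)\}.$$
Of the four possible products, $s(X)s(X^*)$ and $s(Y)s(Y^*)$ are $\gtrsim\sqrt n$ by (3.2). $\square$

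*Proof of (5.1).* By Lemma 5.1, we may assume that $s(X)s(Y)\le n^{1/3}$ or $s(X^*)s(Y^*)\le n^{1/3}$. The quantity $\tau$ is unchanged if we dualize both spaces or exchange them. We may therefore assume
$$s(X)s(Y)\le n^{1/3},\qquad s(X)\le s(Y).$$
From now on either space may have the larger dimension.

Set $k=\lceil n^{2/3}\rceil\le n$. Let $(x,x^*)$ and $(y,y^*)$ be independent contact pairs of $X$ and $Y$, and put
$$Q_X=\ell_k(x^*;X^*),\qquad Q_Y=\ell_k(y^*;Y^*).$$
Lemma 2.2 gives $\sigma(x^*),\sigma(y^*)\le n^{-1/2}$ and
$$\tag{5.2}1\le Q_X\lesssim n^{1/6},\qquad Q_XQ_Y\lesssim n^{1/3},\qquad Q_Y\lesssim n^{1/3}.$$
Choose $j\le k$ such that
$$\beta:=\beta_k(y;Y)=\ell_j(y;Y)/\sqrt j .$$
Since $\|y\|_Y=1$, we have $\beta\le\sqrt j\le\sqrt k$. In the same way, $\beta_k(x;X)\le\sqrt k$.

Let $\psi\in Y^*$ be an orbit vector generated by the same Haar element as $y$, with $\langle\psi,y\rangle=1$. We choose it below. Take independent copies $(x_i,x_i^*)$ and $(y_i,\psi_i)$ of the two pairs, and put
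$$T=\sum_{i\le k}x_i^*\otimes y_i,\qquad S=\sum_{i\le k}\psi_i\otimes x_i .$$
Then
$$\operatorname{tr}(ST)=\sum_{i,l}\langle x_i^*,x_l\rangle\langle\psi_l,y_i\rangle.$$
The diagonal terms equal $1$ and the others have mean zero, so $\mathbb E\operatorname{tr}(ST)=k$. Theorem 4.1 gives
$$(\mathbb E\|T\|^2)^{1/2}\lesssim N_T:=Q_X+n^{-1/6}\beta,$$
$$(\mathbb E\|S\|^2)^{1/2}\lesssim N_S:=\ell_k(\psi;Y^*)+k\,\sigma(\psi).$$
By (2.2), it suffices to choose $\psi$ so that $N_TN_S\lesssim n^{1/3}$.

*Case 1: $\beta Q_Y\le\sqrt n$.* Take $\psi=y^*$. Then $N_S\lesssim Q_Y+n^{1/6}$. By (5.2) and $\beta\le\sqrt k$,
$$N_TN_S\lesssim Q_XQ_Y+n^{1/6}Q_X+n^{-1/6}\beta Q_Y+\beta\lesssim n^{1/3}.$$

*Case 2: $\beta Q_Y>\sqrt n$.* Take $\psi$ from Lemma 3.1, applied to $y$ with $j$ summands. Then
$$\ell_j(\psi;Y^*)\lesssim\frac{j}{\ell_j(y;Y)}=\frac{\sqrt j}{\beta}.$$
Subadditivity and $\sqrt j\ge\beta$ give
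$$\ell_k(\psi;Y^*)\le\Big\lceil\frac kj\Big\rceil\ell_j(\psi;Y^*)\lesssim\frac{k}{\beta\sqrt j}\le\frac k{\beta^2}.$$
Corollary 3.1, applied in $Y$, gives
$$k\,\sigma(\psi)\lesssim\frac{k^{3/2}}{Q_Y\beta\sqrt j}\lesssim\frac{n}{Q_Y\beta^2}.$$
Since $kQ_Y\lesssim n$ by (5.2), these two estimates imply $N_S\lesssim n/(Q_Y\beta^2)$.

By (5.2) and the case assumption,
$$Q_X\lesssim n^{1/3}/Q_Y<n^{-1/6}\beta,$$
so $N_T\lesssim n^{-1/6}\beta$. Hence
$$N_TN_S\lesssim\frac{n^{5/6}}{\beta Q_Y}<n^{1/3}.$$

In both cases $\tau(X,Y)\gtrsim k/n^{1/3}\ge n^{1/3}$. $\square$

## 6 Upper bound for the weak distance

We finish with the standard averaging argument, which shows that the two theorems are equivalent.

**LEMMA 6.1.** *If $X$ has enough symmetries and dimension $n$, then $q(X,Y)=n/\tau(X,Y)$ for every nonzero finite-dimensional $Y$.*

*Proof.* If $\mathbb E\,ST=\mathrm{id}_X$, taking traces gives $n\le\tau(X,Y)\,\mathbb E\|S\|\|T\|$.

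Conversely, choose $S$ and $T$ of norm one with $\operatorname{tr}(ST)=\tau:=\tau(X,Y)$. Let $U$ be a Haar distributed isometry of $X$. The operator $\mathbb E\,U^{-1}STU$ commutes with all isometries and has trace $\tau$, so it equals $(\tau/n)\,\mathrm{id}_X$. The random operators $(n/\tau)U^{-1}S$ and $TU$ therefore show that $q(X,Y)\le n/\tau$. $\square$

Theorem 1.2 follows from Lemma 6.1 and (5.1). When $m=n$, we apply the lemma in both directions.

## References

[1] G. Aubrun, L. Lami, C. Palazuelos, S. J. Szarek and A. Winter. Universal gaps for XOR games from estimates on tensor norm ratios. *Comm. Math. Phys.* 375 (2020). arXiv:1809.10616.

[2] Y. Benyamini and Y. Gordon. Random factorization of operators between Banach spaces. *J. Analyse Math.* 39 (1981).

[3] T. Figiel and N. Tomczak-Jaegermann. Projections onto Hilbertian subspaces of Banach spaces. *Israel J. Math.* 33 (1979).

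[4] D. J. H. Garling and Y. Gordon. Relations between some constants associated with finite dimensional Banach spaces. *Israel J. Math.* 9 (1971).

[5] E. D. Gluskin. Diameter of the Minkowski compactum is approximately equal to $n$. *Funct. Anal. Appl.* 15 (1981).

[6] M. Ledoux and M. Talagrand. *Probability in Banach Spaces.* Springer, 1991.

[7] M. Rudelson. Estimates of the weak distance between finite-dimensional Banach spaces. *Israel J. Math.* 89 (1995).

[8] S. J. Szarek and N. Tomczak-Jaegermann. On the nontrivial projection problem. *Adv. Math.* 221 (2009).

[9] G. Pisier. *The Volume of Convex Bodies and Banach Space Geometry.* Cambridge University Press, 1989.

[10] N. Tomczak-Jaegermann. The weak distance between finite-dimensional Banach spaces. *Math. Nachr.* 119 (1984).

[11] M. Talagrand. Embedding of $\ell_k^\infty$ and a theorem of Alon and Milman. In *Geometric Aspects of Functional Analysis*, Birkhäuser, 1995.

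[12] J. A. Tropp. An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* 8 (2015).

[13] Weak Banach Mazur distance estimates of finite dimensional Banach spaces. Preprint, arXiv:2612.29729, 2026.
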